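\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Snarks of nearly minimum order for every circular flow number between 4 and 5}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p<q$ be coprime positive integers. By a theorem of Lukot'ka and \v Skoviera, a snark with circular flow number $4+\frac pq$ has at least $8q+2p-4$ vertices. For $p=1$, Goedgebeur, Mattiolo and Mazzuoccolo constructed such snarks on $8q+2$ vertices. We show that the leading term $8q$ is correct for every $p$: there is an absolute constant $C$ such that, for every even $n\ge 8q+Cp$, some snark of order $n$ has circular flow number exactly $4+\frac pq$. Hence the lower bound is sharp up to a constant factor on the whole interval $(4,5)$, and it is asymptotically sharp as the flow number tends to $4$. It also follows that the snarks of order $n$ have $\Theta(n^2)$ different circular flow numbers in this interval.
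\end{abstract}

\section{Introduction}\label{sec:intro}

For a real number $r\ge2$, a circular nowhere-zero $r$-flow in a graph $G$ is a real flow, in some orientation of $G$, all of whose values lie in $[1,r-1]$. The circular flow number $\Phi_c(G)$ is the infimum of the numbers $r$ for which such a flow exists. If $G$ is bridgeless, then the infimum is attained and is rational~\cite{GTZ}, and Tutte's $5$-flow Conjecture~\cite{Tutte} predicts that it is at most $5$. A cubic graph has circular flow number greater than $4$ exactly when it has no $3$-edge-coloring. Such a graph is a snark if, in addition, it is cyclically $4$-edge-connected and has girth at least $5$.

Pan and Zhu~\cite{PZ} proved that every rational number in $[2,5]$ is the circular flow number of a graph. Lukot'ka and \v Skoviera~\cite{LS11} then showed that each rational number in $(4,5]$ is attained by infinitely many snarks. We may therefore define $\mu(r)$, for a rational $r\in(4,5)$, as the least order of a snark with circular flow number $r$. Write $r=4+\frac pq$ in lowest terms. A bound on the cycle rank, also due to Lukot'ka and \v Skoviera~\cite{LS08}, gives $\mu(r)\ge 8q+2p-4$.

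This bound is known to be nearly attained when $p=1$. The Flower snark of order $8q+4$ has circular flow number $4+\frac1q$~\cite{LS08,Steffen}, and Goedgebeur, Mattiolo and Mazzuoccolo~\cite{GMM} found a snark $S_q$ of order $8q+2$ with the same value. The Goldberg snarks also have flow numbers of this form, but are about twice as large~\cite{GMM,Luk}. For general $p$, we are not aware of an earlier upper bound on $\mu(r)$ that is linear in $q$.

The aim of this paper is to extend the result of~\cite{GMM} to all rational numbers in $(4,5)$. We prove that
\[
8q+2p-4\ \le\ \mu\Bigl(4+\frac pq\Bigr)\ \le\ 8q+10^4p,
\]
and that every even number which is at least $8q+10^4p$ is the order of a snark with circular flow number $4+\frac pq$. We have not tried to optimize the constant. For $p=1$ the additive constant of~\cite{GMM} is better than ours, and we do not settle the conjecture, made there, which would imply that it is optimal.

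Section~\ref{sec:modular} determines how much flow can cross $S_k$ in place of a deleted edge. The use of such two-terminal networks, and of vertex expansions to pass to cubic graphs, comes from earlier work, see~\cite{EMT,LS11,PZ}. In Section~\ref{sec:expansion} we give an expansion of linear size which keeps a given flow and creates no short cycles or small cuts. Section~\ref{sec:schemes} combines these tools to reduce the problem to a coloring problem on plane graphs. The required plane graphs are constructed in Section~\ref{sec:bounds}, where the main result, Theorem~\ref{thm:main}, is proved. Section~\ref{sec:open} lists some open problems.

\section{Useful Properties of Modular Flows}\label{sec:modular}

Graphs may have parallel edges but no loops. For $X\subseteq V(G)$, we write $\partial(X)$ for the set of edges with exactly one end in $X$. A \textbf{bond} of a connected graph is a cut $\partial(X)$ both of whose sides are nonempty and induce connected subgraphs. Every cut is a disjoint union of bonds.

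When $r$ is clear from the context, $\|x\|$ denotes the distance from $x$ to the nearest multiple of $r$. A \textbf{modular $r$-flow} is a flow $f$ with values in $\R/r\Z$ such that $\|f(e)\|\ge1$ for every edge $e$. We use two standard facts. First, by Tutte's lifting argument, every nowhere-zero flow with values in $\R/r\Z$ is congruent to a real flow $g$ with $0<|g(e)|<r$ for all $e$. In particular, $\Phi_c(G)\le r$ if and only if $G$ has a modular $r$-flow (see~\cite{EMT,PZ}). Second, by Hoffman's theorem~\cite{Hoffman}, a connected directed graph has a flow with values in $[1,3]$ provided that no bond has more than three times as many edges in one direction as in the other.

Our building blocks are the following snarks.

\begin{theorem}[Goedgebeur, Mattiolo and Mazzuoccolo~\cite{GMM}]\label{thm:GMM}
For every $k\ge1$ there is a snark $S_k$ of order $8k+2$ with $\Phi_c(S_k)=4+\frac1k$. Moreover, $S_k$ has an orientation, an edge $e_k$ and real flows $f_0,f_1$ such that $f_0(e_k)=0$ and $f_1(e_k)=1$, while $1\le f_0\le3$ and $1\le f_1\le 3+\frac1k$ on all other edges.
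\end{theorem}

The flows $f_0$ and $f_1$ are those called $f$ and $f'$ in the proof given in~\cite{GMM} (Section~4.1 of the arXiv version). The graph $S_1$ is the Petersen graph. In that case $f_0$ is any positive $4$-flow in $S_1-e_1$, and $f_1$ is obtained by adding $1$ along a directed cycle through $e_1$.

We say that $S_k$ \textbf{transmits} $\sigma\in\R/r\Z$ if it has a flow $f$ with values in $\R/r\Z$ such that $f(e_k)=\sigma$ and $\|f(e)\|\ge1$ for all $e\ne e_k$. The second part of the next lemma adapts the counting argument of~\cite{LS08}.

\begin{lemma}\label{lem:transmit}
Let $r=4+\eps$ with $\eps\ge0$, and let $\sigma\in\R/r\Z$.
\begin{enumerate}
\item[(i)] If $k\eps\le1$ and $\|\sigma\|\le k\eps$, then $S_k$ transmits $\sigma$.
\item[(ii)] If $k\eps<1$ and $S_k$ transmits $\sigma$, then $\|\sigma\|\le k\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=\|\sigma\|$. For (i), the flow $(1-s)f_0+sf_1$ has value $s$ on $e_k$, and its other values lie in $[1,3+\frac sk]\subseteq[1,r-1]$. This flow or its negative is as required.

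For (ii), suppose that $s>k\eps$. Lift the given flow to a real flow $g$, and orient $S_k$ so that $0<g<r$. Then $g(e_k)$ is $s$ or $r-s$. In the second case, subtract $r$ along a directed cycle through $e_k$ and reverse that cycle. So we may assume that $g(e_k)=s\le\frac r2\le r-1$, while all other values lie in $[1,r-1]$.

Since $\Phi_c(S_k)>4$, there is a bond $\partial(X)$ with $t$ edges leaving $X$ and at least $3t+1$ edges entering $X$. A connected induced subgraph on $m$ vertices of a cubic graph has at most $m+2$ edges in its boundary. Applying this to the smaller side gives $4t+1\le|\partial(X)|\le 4k+3$, so $t\le k$. The flow entering $X$ is therefore at least
\[
3t+\min\{1,s\}>3t+k\eps\ge(r-1)t,
\]
which is more than can leave $X$, a contradiction.
\end{proof}

\section{Expanding a Vertex of Large Degree}\label{sec:expansion}

To \textbf{expand} a vertex $z$ into a set $W$ of new vertices means to delete $z$, to add $W$ together with some edges inside $W$, and to give each edge formerly incident with $z$ an end in $W$. A modular $r$-flow of the new graph restricts to one of the old graph.

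\begin{definition}
A graph $G$ is \textbf{almost $4$-edge-connected} if $|\partial(X)|\ge4$ for every nonempty proper subset $X$ of $V(G)$, except when $X$ or its complement is a single vertex of degree $3$.
\end{definition}

Every snark has this property, and every cubic graph with this property is cyclically $4$-edge-connected. Throughout this section, $r\ge4$.

\begin{lemma}\label{lem:split}
In a graph with a modular $r$-flow, a vertex $z$ of degree $d\ge4$ can be expanded into at most $4d$ vertices of degree $3$ so that the flow extends to the new graph.
\end{lemma}

\begin{proof}
Detach the $d$ edges from $z$, direct them towards their free ends, and call them \emph{open}. Their values lie in $[1,r-1]$ and sum to $0$ modulo $r$. As long as there are at least three open edges, choose two whose values $x,y$ are both at least $\frac r2$ or both at most $\frac r2$. The two cases are exchanged by negation, so assume $x,y\ge\frac r2$.

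If $x+y\ge r+1$, let the two edges meet at a new vertex. Its third edge is open and has value $x+y-r\in[1,r-2]$.

Otherwise we use four new vertices. Split the first edge into edges of values $\frac r4$ and $x-\frac r4$, and the second into edges of values $\frac r4$ and $y-\frac r4$. Merge the two edges of value $\frac r4$ into an edge of value $\frac r2$, which we call \emph{spare}. Merge the other two into an open edge of value $x+y-\frac r2\in[\frac r2,\frac r2+1)$. All these values lie in $[1,r-1]$.

After $d-2$ steps, two open edges remain, and the values of the open and spare edges still sum to $0$ modulo $r$. If the number of spare edges is even, join the two open edges to each other. If it is odd, let them meet one spare edge at a new vertex. Finally, join the remaining spare edges in pairs.
\end{proof}

We next need a replacement for a vertex of degree $4$. The M\"obius--Kantor graph $M$ has vertices $x_j,y_j$ and edges $x_jx_{j+1}$, $y_jy_{j+3}$ and $x_jy_j$, for $j\in\Z_8$. It has girth $6$, and every cut of at most four edges has a side with at most two vertices. Indeed, suppose that one of the two $8$-cycles formed by the $x_j$ and by the $y_j$ lies on one side of the cut. Then the other cycle is cut at least twice, and each vertex on the other side contributes an edge $x_jy_j$. If instead both cycles are cut, then no edge $x_jy_j$ is cut, and the indices on each side form an interval of $\Z_8$ both for step $1$ and for step $3$. This forces one side to have a single index.

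Let $K=M-\{x_0x_1,y_4y_7\}$. We call $x_0,x_1,y_4,y_7$ the \textbf{terminals} of $K$. No two of them are adjacent in $K$.

\begin{lemma}\label{lem:K}
Let $G$ be almost $4$-edge-connected, with a modular $r$-flow. Let $w$ be a vertex of degree $4$ whose edges form two pairs, each pair carrying a total flow of $0$ into $w$. Then $w$ can be expanded into a copy of $K$, with one edge at each terminal, so that the flow extends and the new graph is almost $4$-edge-connected.
\end{lemma}

\begin{proof}
Direct each pair through $w$ so that the two pairs carry values $u,v\in[1,\frac r2]$. Send $u$ along the path $x_1x_2\dots x_7x_0$ and $v$ along the path $y_4y_1y_6y_3y_0y_5y_2y_7$. Now add $1$ on the first, third, fifth and seventh edge of each path. Also send $1$ from $x_j$ to $y_j$ for even $j$, and from $y_j$ to $x_j$ for odd $j$. This extends the flow, with all new values in $[1,\frac r2+1]\subseteq[1,r-1]$.

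Let $U\subseteq V(K)$ be nonempty and contain $t\le2$ terminals, and let $\iota$ be the number of edges of $K$ leaving $U$. We claim that
\begin{equation}\label{eq:K}
\iota\ge t+1,\qquad\text{and}\qquad \iota+t\ge4\ \text{ unless } |U|=1 .
\end{equation}
This is clear if $|U|=1$. Otherwise both sides have at least two vertices, so $\iota+t\ge|\partial_M(U)|\ge4$. The first inequality could then fail only with $\iota=t=2$. In that case one side would consist of two terminals adjacent in $K$, which is impossible.

Now let $\partial(X)$ be a cut of at most three edges in the new graph, with both sides nonempty. By taking complements, assume that $U=X\cap V(K)$ contains $t\le2$ terminals, and put $X_0=X\setminus U$. If $U$ is empty, then $X$ defines a cut of the same size in $G$, with $w$ on the other side, so $X$ is a single vertex of degree $3$. If $U$ is nonempty, then
\[
3\ge|\partial(X)|\ge|\partial_G(X_0)|+\iota-t\ge|\partial_G(X_0)|+1,
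\]
so $X_0$ is empty. Then $\iota+t=|\partial(X)|\le3$, and $|X|=1$ by~\eqref{eq:K}.
\end{proof}

\begin{proposition}\label{prop:expand}
Let $G$ be almost $4$-edge-connected, with a modular $r$-flow, and let $z$ be a vertex of degree $d\ge4$. There is an integer $h\le212d$ such that, for $t=0$ and for every even $t\ge1440$, the vertex $z$ can be expanded into exactly $h+t$ vertices of degree $3$ with the following properties. The new graph is almost $4$-edge-connected, it has a modular $r$-flow, and every cycle through a new vertex has length at least $6$.
\end{proposition}

\begin{proof}
We begin with $t=0$. Expand $z$ into a set $W$ by Lemma~\ref{lem:split}. The number $m$ of edges with at least one end in $W$ is $\frac12(3|W|+d)$, so $4\le m\le\frac{13}2d$. Subdivide each of these edges by a pair of adjacent vertices $w_i,w_i'$, where $1\le i\le m$. Add the cycles $Z=w_1\dots w_m$ and $Z'=w'_1\dots w'_m$, and send the value $1$ around each. The resulting graph $G'$ has a modular $r$-flow, and hence has no bridge.

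We show that $G'$ is almost $4$-edge-connected. Let $X$ be a nonempty proper set of vertices with $|\partial(X)|\le3$. One of $Z,Z'$ has no edge in $\partial(X)$, so by symmetry we may assume that $Z$ is disjoint from $X$. Each vertex $w_i'\in X$ then contributes the edge $w_iw_i'$ to $\partial(X)$. As $m\ge4$, the cycle $Z'$ is not contained in $X$.

Suppose that $Z'$ meets $X$. Then it contributes two further edges to $\partial(X)$. Thus $X$ contains just one vertex $w_i'$, and $\partial(X)$ consists of three of the four edges at $w_i'$. The fourth edge is then a bridge, a contradiction.

So $X$ avoids both cycles. With $X_0=X\setminus W$, we obtain
\[
|\partial(X)|=|\partial_G(X_0)|+3|X\cap W|.
\]
Since $z\notin X_0$ and $G$ is almost $4$-edge-connected, $X$ is a single vertex of degree $3$, as required.

Now apply Lemma~\ref{lem:K} to each of the vertices $w_i,w_i'$ in turn. Altogether, $z$ has been expanded into $h=|W|+32m\le212d$ vertices. A cycle through a new vertex meets some copy of $K$, and it has length at least $6$ if it stays inside that copy. Otherwise it uses two of the four edges leaving the copy. At least three of these four edges lead to other copies, so the cycle passes through at least two copies. It has at least three vertices in each, because terminals are not adjacent.

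For $t>0$ we use two modifications. First, before subdividing, we may insert a digon into an edge incident with $W$, and add its two vertices to $W$. The flow extends: direct the edge so that its value is $x\in[\frac r2,r-1]$, and put $\frac x2$ on both edges of the digon. This adds $2+3\cdot32=98$ vertices in the end. Second, we may place an additional pair $w_i,w_i'$ on an edge incident with $W$, which adds $32$ vertices. Neither change affects the arguments above, and every even $t\ge1440$ has the form $98\alpha+32\beta$ with integers $\alpha,\beta\ge0$.
\end{proof}

\section{From Plane Graphs to Snarks}\label{sec:schemes}

\begin{definition}
Let $0<\eps<1$. An \textbf{$\eps$-scheme} is a simple $2$-connected plane graph $T$ whose edges are divided into \textbf{rigid} and \textbf{elastic} ones, such that:
\begin{itemize}
\item there is at least one elastic edge, and each elastic edge has a positive integer \textbf{length} which is at most $1/\eps$;
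\item the triangles formed by three rigid edges bound faces and are pairwise edge-disjoint.
\end{itemize}
For $r'=4+\eps'$ with $\eps'\ge0$, an \textbf{$r'$-coloring} of $T$ is a map $\varphi\colon V(T)\to\R/r'\Z$ such that $\|\varphi(x)-\varphi(y)\|\ge1$ for each rigid edge $xy$, and $\|\varphi(x)-\varphi(y)\|\le k\eps'$ for each elastic edge $xy$ of length $k$.
\end{definition}

We denote by $L(T)$ the total length of the elastic edges, and by $\omega(T)$ the number of rigid edges plus twice the number of elastic edges.

\begin{proposition}\label{prop:scheme}
Let $r=4+\eps$ with $0<\eps<1$. Let $T$ be an $\eps$-scheme which has an $r$-coloring, but no $r'$-coloring with $4\le r'<r$. Then, for every even $n\ge 8L(T)+424\,\omega(T)+1440$, there is a snark of order $n$ with circular flow number $r$.
\end{proposition}

\begin{proof}
Start from the dual graph $T^*$, whose vertices we call \emph{nodes}. For each elastic edge of length $k$, replace its dual edge by a copy of $S_k-e_k$, identifying the two ends of $e_k$ with the two nodes. Call the resulting graph $N$. Besides the nodes, it has $8L(T)$ vertices, all of degree $3$. The degrees of the nodes sum to $2\omega(T)$. A node has degree $3$ if its face is bounded by a rigid triangle, and degree at least $4$ otherwise.

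By planar duality, the flows in $T^*$ with values in $\R/r'\Z$ are exactly the systems of differences $\varphi(x)-\varphi(y)$ of maps $\varphi\colon V(T)\to\R/r'\Z$. Hence the $r$-coloring of $T$ and Lemma~\ref{lem:transmit}(i) give a modular $r$-flow in $N$. Conversely, suppose that $N$ has a modular $r'$-flow with $r'=4+\eps'$ and $0\le\eps'<\eps$. Taking the total flow through each copy of $S_k-e_k$ gives a flow in $T^*$. Since $k\eps'<1$, Lemma~\ref{lem:transmit}(ii) shows that this flow comes from an $r'$-coloring of $T$, a contradiction. Therefore $\Phi_c(N)=r$.

We claim that $N$ is almost $4$-edge-connected. It suffices to consider a bond $\partial(X)$ with at most three edges. If all nodes lie on one side, then the other side lies within one copy of $S_k-e_k$. It is a single vertex because $S_k$ is a snark. Suppose now that there are nodes on both sides. The edges of $T$ which separate faces in $X$ from faces outside $X$ contain a cycle, so there are at least three of them. Each rigid one contributes one edge to $\partial(X)$. Each elastic one contributes at least two, since $S_k-e_k$ is $2$-edge-connected. So these edges form a rigid triangle, and $\partial(X)$ consists of the three edges at the corresponding node. This proves the claim.

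No two nodes of degree $3$ are adjacent. Hence a cycle of $N$ avoiding the nodes of degree at least $4$ lies in a copy of $S_k-e_k$, and has length at least $5$.

Apply Proposition~\ref{prop:expand} to the nodes of degree at least $4$, one after another; there is at least one such node. We obtain a cyclically $4$-edge-connected cubic graph $G$ of girth at least $5$ with a modular $r$-flow. Expansions do not decrease the circular flow number, so $\Phi_c(G)=r>4$ and $G$ is a snark. If we always take $t=0$, then the order of $G$ is an even number $n_0\le8L(T)+424\,\omega(T)$. Taking $t=n-n_0$ in the last expansion gives order $n$.
\end{proof}

\section{New Bounds for the Order of Snarks with Given Circular Flow Number}\label{sec:bounds}

Fix coprime integers $0<p<q$, and put $\eps=\frac pq$, $r=4+\eps$ and $c=\lceil q/p\rceil\ge2$. Note that $(c-1)\eps<1$, and so $c\eps<2$. Define
\[
a_i=\Bigl\lfloor\frac{(i+1)q}{p}\Bigr\rfloor-\Bigl\lfloor\frac{iq}{p}\Bigr\rfloor\quad(0\le i<p),
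\qquad
h_i=i-\eps\Bigl\lfloor\frac{iq}{p}\Bigr\rfloor\quad(0\le i\le p).
\]
Then $1\le a_i\le c$, $a_{p-1}=c$ and $\sum_i a_i=q$. Moreover,
\begin{equation}\label{eq:h}
0\le h_i<\eps,\qquad h_0=h_p=0,\qquad h_{i+1}=h_i+1-a_i\eps .
\end{equation}

A \textbf{link of length $a$} between two vertices $x,y$ is an elastic edge of length $a$ if $a<c$. If $a=c$, it is a path of two elastic edges, of lengths $c-1$ and $1$, through a new vertex. In both cases its effect on an $r'$-coloring is precisely to require $\|\varphi(x)-\varphi(y)\|\le a\eps'$, so we do not mention the colors of the middle vertices.

Both of our schemes force the colors to take $p$ steps of size at least $1$ in the same direction. These steps have to be undone by links of total length $q$, which is possible only if $q\eps'\ge p$. The following lemma accounts for one step.

\begin{lemma}\label{lem:step}
Let $r'\ge4$, $b,b'\in[1,2)$ and $x\in[1,r'-1]$. If, modulo $r'$, we have $\|x-b\|\ge1$ and $\|x-b'\|\le\lambda<2$, then $b'\ge b+1-\lambda$.
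\end{lemma}

\begin{proof}
Since $|x-b|\ge1$ and $x>b-1$, we have $x\ge b+1$. Hence $0<x-b'\le r'-2$. As $\lambda<2$, the bound $\|x-b'\|\le\lambda$ gives $x-b'\le\lambda$.
\end{proof}

\subsection{Flow numbers up to $4+\frac23$}

Suppose that $\eps\le\frac23$. The scheme $T_1$ has vertices $A$, $B_0,\dots,B_{p-1}$ and $C_0,\dots,C_{p-2}$, joined as follows:
\begin{itemize}
\item rigid edges $AB_i$ for $0\le i\le p-1$, and $AC_i$ and $B_iC_i$ for $0\le i\le p-2$;
\item a link of length $a_i$ from $C_i$ to $B_{i+1}$ for $0\le i\le p-2$, and a link of length $a_{p-1}=c$ from $B_{p-1}$ to $A$;
\item a link of length $1$ from $B_i$ to $B_{p-1}$ for $0\le i\le p-2$.
\end{itemize}
Place $B_0,C_0,B_1,\dots,B_{p-1}$ on a line in this order, with $A$ below it. Draw the links in the last item as nested arcs above the line, and draw the link from $B_{p-1}$ to $A$ to the right of the edge $AB_{p-1}$. The only rigid triangles are the faces $AB_iC_i$. Thus $T_1$ is an $\eps$-scheme, with $L(T_1)\le q+p$ and $\omega(T_1)\le9p$.

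\begin{lemma}\label{lem:T1}
The scheme $T_1$ has an $r$-coloring, but no $r'$-coloring with $4\le r'<r$.
\end{lemma}

\begin{proof}
Put $\varphi(A)=0$, $\varphi(B_i)=1+h_i$ and $\varphi(C_i)=2+h_i$. By~\eqref{eq:h}, we have $\varphi(C_i)-\varphi(B_{i+1})=a_i\eps$ and $\varphi(B_{p-1})=c\eps$, and any two of the $\varphi(B_i)$ differ by less than $\eps$. The rigid edges are also satisfied, so this is an $r$-coloring.

Suppose that $\varphi$ is an $r'$-coloring, where $r'=4+\eps'$ and $0\le\eps'<\eps$. We have $(c+1)\eps'<2$. For $c=2$ this follows from $\eps\le\frac23$. For $c\ge3$ we have $\eps<\frac12$, and it follows from $(c+1)\eps<1+2\eps$.

Assume that $\varphi(A)=0$, and let $b_i\in[1,r'-1]$ represent $\varphi(B_i)$. Replacing $\varphi$ by $-\varphi$ if necessary, we have $b_{p-1}\le c\eps'$. Each $b_i$ is congruent to a number in $[b_{p-1}-\eps',b_{p-1}+\eps']\subseteq(0,2)$, so $b_i\in[1,2)$. Lemma~\ref{lem:step}, with $x$ representing $\varphi(C_i)$, gives $b_{i+1}\ge b_i+1-a_i\eps'$ for $0\le i\le p-2$. Since $b_0\ge1$, it follows that
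\[
b_{p-1}\ge p-(q-c)\eps'>c\eps',
\]
a contradiction.
\end{proof}

\subsection{Flow numbers above $4+\frac23$}

Suppose that $\eps>\frac23$, so that $p\ge3$ and $c=2$. The links in $T_1$ are now too loose to keep the $b_i$ below $2$, and we use a separate reference vertex for each step. The scheme $T_2$ has vertices $A_i,B_i,C_i$ for $i\in\Z_p$, and one more vertex $D$. For each $i$ it has:
\begin{itemize}
\item rigid edges $A_iB_i$, $A_iB_{i+1}$, $A_iC_i$, $B_iC_i$ and $DB_i$;
\item a link of length $a_i$ from $C_i$ to $B_{i+1}$;
\item links of length $2$ from $A_i$ to $B_i$ and from $A_i$ to $B_{i+1}$;
\item links of length $1$ from $A_i$ to $A_{i+1}$ and from $B_i$ to $B_{i+1}$.
\end{itemize}
Place $B_0,C_0,\dots,B_{p-1},C_{p-1}$ on a circle in this order. Draw the cycle $A_0\dots A_{p-1}$ inside the circle and the cycle $B_0\dots B_{p-1}$ outside it, with $D$ in the outer region. Draw each link in the third item beside the rigid edge with the same ends, on the side away from $C_i$. The only rigid triangles are the faces $A_iB_iC_i$. There are $5p$ rigid and at most $8p$ elastic edges. Thus $T_2$ is an $\eps$-scheme, with $L(T_2)=q+6p$ and $\omega(T_2)\le21p$.

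\begin{lemma}\label{lem:T2}
The scheme $T_2$ has an $r$-coloring, but no $r'$-coloring with $4\le r'<r$.
\end{lemma}

\begin{proof}
Put
\[
\varphi(D)=0,\quad \varphi(A_i)=\min\{h_i,h_{i+1}\},\quad \varphi(B_i)=1+h_i,\quad \varphi(C_i)=2+h_i .
\]
The number $|h_{i+1}-h_i|$ equals $1-\eps$ or $2\eps-1$, so it is at most $2\eps-1$. Hence $\varphi(B_i)-\varphi(A_i)$ and $\varphi(B_{i+1})-\varphi(A_i)$ lie in $[1,2\eps]$, and $\varphi(C_i)-\varphi(A_i)$ lies in $[2,1+2\eps]$. The remaining conditions follow directly from~\eqref{eq:h}, so this is an $r$-coloring.

Suppose that $\varphi$ is an $r'$-coloring, where $r'=4+\eps'$ and $0\le\eps'<\eps$. The differences $\varphi(B_i)-\varphi(A_i)$ and $\varphi(B_{i+1})-\varphi(A_i)$ have representatives $b_i$ and $b_i'$ with absolute values in $[1,2\eps']$. If two such numbers have opposite signs, then their difference is at distance at least $\min\{2,r'-4\eps'\}>\eps'$ from every multiple of $r'$. Therefore the link $B_iB_{i+1}$ forces $b_i$ and $b_i'$ to have the same sign, and the link $A_iA_{i+1}$ does the same for $b_i'$ and $b_{i+1}$. Replacing $\varphi$ by $-\varphi$ if necessary, all $b_i$ and $b_i'$ lie in $[1,2)$. Lemma~\ref{lem:step}, with $x$ representing $\varphi(C_i)-\varphi(A_i)$, now gives
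\[
b_i'-b_i\ge1-a_i\eps'.
\]

Let $d_i\in[1,r'-1]$ represent $\varphi(B_i)-\varphi(D)$. The numbers $d_{i+1}-d_i$ and $b_i'-b_i$ are congruent modulo $r'$, and their absolute values are at most $r'-2$ and $1$, respectively. So they are equal. Summing over $i\in\Z_p$ yields $0\ge p-q\eps'>0$, a contradiction.
\end{proof}

\subsection{The least order of a snark with given flow number}

The lower bound comes from the following result.

\begin{theorem}[Lukot'ka and \v Skoviera~\cite{LS08}]\label{thm:LS}
If a connected graph $G$ has circular flow number $\frac ab$, where $a$ and $b$ are coprime, then $|E(G)|-|V(G)|+1\ge a-1$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $p<q$ be coprime positive integers. For every even $n\ge8q+10^4p$ there is a snark of order $n$ with circular flow number $4+\frac pq$. There is no such snark with $n<8q+2p-4$.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:scheme}. If $\frac pq\le\frac23$, then Lemma~\ref{lem:T1} gives a snark of each even order at least $8q+3824p+1440$. If $\frac pq>\frac23$, then Lemma~\ref{lem:T2} gives a snark of each even order at least $8q+8952p+1440$. Both thresholds are at most $8q+10^4p$, since $p\ge3$ in the second case.

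For the last assertion, Theorem~\ref{thm:LS} gives $\frac n2+1\ge4q+p-1$.
\end{proof}

Theorem~\ref{thm:LS} says that $\mu(r)$ is at least twice the numerator of $r$, minus $4$. We can now describe how sharp this is.

\begin{corollary}\label{cor:sharp}
For $r=4+\frac pq\in(4,5)$ in lowest terms, the ratio $\mu(r)/(4q+p)$ is bounded by an absolute constant, and it tends to $2$ as $r$ tends to $4$ through arbitrary rational values.
\end{corollary}

\begin{proof}
Divide the bounds $8q+2p-4\le\mu(r)\le8q+10^4p$ by $4q+p$, and note that $q\to\infty$ as $\frac pq\to0$.
\end{proof}

\begin{corollary}
As $n\to\infty$ through even values, the snarks of order $n$ have $\Theta(n^2)$ different circular flow numbers in $(4,5)$.
\end{corollary}

\begin{proof}
Every value $4+\frac pq$ that occurs has $q\le\frac{n+2}8$, and every value with $q\le\frac n{10008}$ occurs. The number of reduced fractions in $(0,1)$ with denominator at most $Q$ is $\Theta(Q^2)$.
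\end{proof}

\section{Open Problems}\label{sec:open}

The exact value of $\mu(r)$ remains unknown in general. We single out three questions.

\begin{itemize}
\item It is conjectured in~\cite{GMM} that $\Phi_c(G)\ge4+\frac1k$ for every connected bridgeless cubic graph $G$ with at most $8k+8$ vertices and no $3$-edge-coloring. This would give $\mu(4+\frac1k)=8k+2$ for all $k\ge2$. Our construction loses an additive constant, so it does not decide whether the orders $8k-2$ and $8k$ can occur.

\item Theorem~\ref{thm:main} places $\mu(4+\frac pq)-8q$ between $2p-4$ and $10^4p$. The computations in~\cite{GMM} give $\mu(4+\frac23)=36$, whereas the lower bound is $24$. Is the coefficient $2$ asymptotically correct? In other words, does the ratio in Corollary~\ref{cor:sharp} tend to $2$ whenever $q\to\infty$?

\item In our snarks, each copy of $S_k-e_k$ is attached by a cycle-separating cut of four edges. Is there an analogue of Theorem~\ref{thm:main} for cyclically $5$-edge-connected snarks?
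\end{itemize}

\end{document}
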